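\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hH}{\widehat{H}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\TV}{TV}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Exact Form and Controlled Approximations for Coincident\\
Massless Scalar Correlators in a General Expansion History}

\vspace{1cm}
ABSTRACT
\end{center}
We express the dimensionally regulated, coincident propagator of a
massless, minimally coupled scalar exactly in terms of one positive measure,
for any flat, expanding cosmology which starts as de Sitter and obeys the
null energy condition. During slow roll inflation this gives approximations
of every order, with proven errors which are uniform in the number of
e-foldings and independent of how fast the slow roll parameter varies. At
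late times the propagator reduces, with a proven error, to the primordial
spectrum integrated up to a wave number for which we give a convergent
series. The late time derivatives are twice those of the existing general
approximation.

\begin{flushleft}
PACS numbers: 04.62.+v, 98.80.Cq
\end{flushleft}

\section{Introduction}

Consider a free, massless, minimally coupled scalar $\Phi$ in the geometry,
\begin{equation}
ds^2 = -dt^2 + a^2(t)\, d\vec{x} \cdot d\vec{x} \quad , \quad
H \equiv \frac{\dot{a}}{a} \quad , \quad
\epsilon \equiv -\frac{\dot{H}}{H^2} \; .
\end{equation}
Its propagator $i\Delta(x;x')$ has the coincidence limits,
\begin{equation}
A \equiv i\Delta\bigl\vert_{x'=x} \quad , \quad
B_{\mu} \equiv \partial_{\mu} i\Delta\bigl\vert_{x'=x} \quad , \quad
C_{\mu\nu} \equiv \partial_{\mu} \partial'_{\nu} i\Delta\bigl\vert_{x'=x} \; .
\label{three}
\end{equation}
These fix the effective potentials by which the large logarithms of nonlinear
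sigma models are resummed \cite{MTW}. Following such a resummation past the
end of inflation requires them for general $a(t)$. The basic quantity is
$A(t)$, from which the other two follow \cite{DP,KUW}.

The best general formulae we know are those of Kasdagli, Ulloa and Woodard
\cite{KUW}, which were applied by Woodard and Yesilyurt \cite{WY}. They join
three approximate forms of the mode function at first and second horizon
crossing. The divergences come out exactly, but the finite parts have no
error estimate. The method also needs a unique second crossing, which late
time acceleration spoils.

Sharper results exist in more special settings. The propagator is known for
constant $\epsilon$ \cite{JMPW}. Glavan, Prokopec and Prymidis computed the
stress tensor through sudden transitions from de Sitter to radiation and
matter \cite{GPP}. The frozen amplitude of a single mode has Green's function
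expansions which allow $\epsilon$ to vary \cite{Stewart,Hu,BTW}. Pinamonti
and Siemssen used a convergent series to bound the Wick square of a massive,
conformally coupled scalar, with constants that depend on the time interval
\cite{PS}.

Here we prove three results for arbitrary $\epsilon(t) \geq 0$.
\begin{enumerate}
\item At all times $A(t)$ is given by the exact formula (\ref{exact}), in
which the ultraviolet mode sum has been performed. An explicit iteration
converges to it.
\item As long as $\epsilon \leq \epsilon_* \leq \frac14$, the error of the
$m$th iterate is of order $[\epsilon_*/(1-\epsilon_*)]^{m+2}$ relative to the
leading term, for any number of e-foldings and any $\dot{\epsilon}$. This is
(\ref{during}). The lowest order is the single integral (\ref{single}).
\item At late times $A(t)$ is the integral of the primordial spectrum up to a
wave number $k_*(t)$, with the error (\ref{after}). The series (\ref{series})
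determines $k_*$, with an explicit remainder, whatever happened after
inflation.
\end{enumerate}

Our main tool is positivity. Kac and Kaplan showed that solutions of the
damped wave equation are averages of undamped ones \cite{Kac,Kaplan}, and
Fourier representations of mode functions are standard in scattering theory
\cite{Marchenko}. We add the observation that $\epsilon \geq 0$ makes the
entire Bunch-Davies mode function, apart from its conformal term, the
transform of a positive measure of known mass. That is the source of our
uniform estimates.

Section 2 constructs the measure and section 3 approximates it. The three
results are established in section 4. Section 5 treats $B_{\mu}$ and
$C_{\mu\nu}$, and section 6 concludes.

\section{The Exact Amplitude}

This section represents the mode function by a positive measure. We first fix
the state and isolate the divergence. We then study the transfer function,
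and assemble the measure from it.

\subsection{Preliminaries}

We assume that $H(t)$ is smooth and positive, that $\epsilon \geq 0$, and
that $H = H_i$ for $t \leq t_i$. The modes are Bunch-Davies before $t_i$.
Those with $k < k_0$ are omitted, where $0 < k_0 \leq k_i \equiv a(t_i) H_i$.
The choice of \cite{KUW} is $k_0 = k_i$.

Let $n \equiv \ln a$ and $\cH \equiv aH$. The conformal time of observation
is $\eta \geq \eta_i$, and $\tau \leq \sigma \leq \eta$ denote earlier
conformal times. A subscript gives the time at which a quantity is evaluated,
and no subscript means $\eta$. We define,
\begin{equation}
\Delta_{\tau} \equiv \eta - \tau \;\; , \;\;
r_{\tau} \equiv \frac{a_{\tau}}{a} \;\; , \;\;
V \equiv \epsilon \cH^2 \;\; , \;\;
dh_{\tau} \equiv -dH_{\tau} = \frac{V_{\tau}}{a_{\tau}} \, d\tau \geq 0 \; .
\end{equation}
Integrals over $dh_{\tau}$ without limits run from $\eta_i$ to $\eta$, so
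$\int dh_{\tau} = H_i - H$. Both $X \lesssim Y$ and $X = O(Y)$ mean
$|X| \leq K Y$, where $K$ is a pure number unless we say otherwise. Euler's
constant is $\gamma$ and the step function is $\Theta$.

In $D$ dimensions the mode function $u$ has the large $k$ expansion
\cite{KUW},
\begin{equation}
2 k a^{D-2} |u|^2 = 1 + \frac{(D-2)(D-2\epsilon)}{8} \frac{\cH^2}{k^2}
+ O(k^{-4}) \; ,
\end{equation}
for a fixed geometry. In dimensional regularization the first term sums to
zero over $0 < k < \infty$. The second, summed over $k > \cH$, gives,
\begin{equation}
A_{\rm div} = -\frac18 \Bigl( \frac{D-2}{D-4} \Bigr)
\frac{(D - 2\epsilon) H^{D-2}}{\Gamma(\frac{D-1}2) (4\pi)^{\frac{D-1}2}} \; ,
\end{equation}
which is the divergent part of \cite{KUW}. What is left converges in $D=4$,
where we write $u = i e^{-ik\eta} F/\sqrt{2k^3}$. Hence
$A = A_{\rm div} + A_{\rm fin}$, up to terms which vanish at $D=4$, with
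\begin{equation}
4\pi^2 A_{\rm fin} = \lim_{\Lambda \to \infty} \Biggl\{
\int_{k_0}^{\Lambda} \frac{dk}{k} \, |F|^2 - \frac{\Lambda^2}{2a^2}
- \frac{R}{12} \ln\Bigl( \frac{\Lambda}{\cH} \Bigr) \Biggr\} ,
\label{Afin}
\end{equation}
and $R = 6(2-\epsilon)H^2$.

\subsection{The Transfer Function}

The mode equation is equivalent to,
\begin{equation}
\partial_{\eta} u = w \qquad , \qquad
\partial_{\eta} w = -2\cH w - k^2 u \; . \label{system}
\end{equation}
The energy $k^2|u|^2 + |w|^2$ of a solution never increases. Let
$T(\eta,\tau)$ be the solution $u$ with data $(u,w) = (1,0)$ at time $\tau$.
It is real and obeys $|T| \leq 1$.

Now take the de Sitter solution, but with the actual $a$ and $H$,
\begin{equation}
(u_0,w_0) \equiv e^{-ik\eta} \Bigl( H - \frac{ik}{a} , -\frac{k^2}{a} \Bigr) .
\end{equation}
Because $\partial_{\eta} a^{-1} = -H$, this pair obeys the second equation of
(\ref{system}) exactly, while
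$\partial_{\eta} u_0 = w_0 + e^{-ik\eta} \partial_{\eta} H$. Duhamel's
principle therefore gives,
\begin{equation}
F = H - \frac{ik}{a} + \int dh_{\tau} \, e^{ik\Delta_{\tau}} T(\eta,\tau) \; .
\label{Duhamel}
\end{equation}
The real part of $i a_{\tau} e^{ik\tau} (u_0,w_0)/k$ equals $(1,0)$ at
$\eta = \tau$. The same argument then yields,
\begin{equation}
T(\eta,\tau) = r_{\tau} \cos k\Delta_{\tau}
+ a_{\tau} H \frac{\sin k\Delta_{\tau}}{k}
+ a_{\tau} \int_{\tau}^{\eta} dh_{\sigma}
\frac{\sin k(\sigma - \tau)}{k} \, T(\eta,\sigma) \; . \label{V1}
\end{equation}
A second integral equation follows from
$(\partial_{\eta}^2 + k^2)(aT) = T \partial_{\eta}(a^2 H)$,
\begin{equation}
a T(\eta,\tau) = a_{\tau} \cos k\Delta_{\tau}
+ a_{\tau}^2 H_{\tau} \frac{\sin k\Delta_{\tau}}{k}
+ \int_{\tau}^{\eta} d(a^2 H)_{\sigma}
\frac{\sin k\Delta_{\sigma}}{k} \, T(\sigma,\tau) \; . \label{V2}
\end{equation}

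Multiply (\ref{V1}) by $e^{ik\Delta_{\tau}}$ and note that
$e^{ikc} \sin(kc)/k = \frac12 \int_0^{2c} e^{iks} ds$. We call this density
$\frac12$ on $[0,2c]$ a box. Every term of the Volterra series for (\ref{V1})
is then the transform of a positive measure on $[0,2\Delta_{\tau}]$. The
series converges for all $k$, and the masses sum to its value at $k=0$, which
is $T=1$. Hence,
\begin{equation}
e^{ik\Delta_{\tau}} T(\eta,\tau) = \int e^{iks} P_{\tau}(ds) \quad , \quad
P_{\tau} = \frac{r_{\tau}}{2} \bigl( \delta_0 + \delta_{2\Delta_{\tau}} \bigr)
+ p_{\tau}(s) \, ds \; , \label{Pdef}
\end{equation}
where $P_{\tau}$ is a probability measure. It is symmetric under
$s \to 2\Delta_{\tau} - s$ because $T$ is real.

Define the tail $Z_{\sigma}(s) \equiv P_{\sigma}((s,\infty))$. For
$0 < s < 2\Delta_{\tau}$, equation (\ref{V1}) says,
\begin{align}
p_{\tau}(s) &= \frac{a_{\tau}}{2} \Bigl\{ H + \int_{\tau}^{\eta} dh_{\sigma}
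\, P_{\sigma}\bigl( [s - 2(\sigma - \tau), s] \bigr) \Bigr\} \label{p1} \\
&= \frac{a_{\tau}}{2} \Bigl\{ H_{\tau} - \int_{\tau}^{\eta} dh_{\sigma}
\bigl[ Z_{\sigma}(s) + Z_{\sigma}(2\Delta_{\tau} - s) \bigr] \Bigr\} .
\label{p2}
\end{align}
The second form uses the symmetry of $P_{\sigma}$. It follows that,
\begin{equation}
\tfrac12 a_{\tau} H \leq p_{\tau}(s) \leq \tfrac12 \cH_{\tau} \; .
\label{pbound}
\end{equation}

Let $\TV$ denote the total variation of a function on the whole line. The
convolution of a box with a probability measure has $\TV \leq 1$. Applying
this to (\ref{V1}) and to (\ref{V2}) gives,
\begin{equation}
\TV(p_{\tau}) \leq \min( \cH_{\tau} , a\hH ) \qquad , \qquad
\hH \equiv \frac1{a^2} \int_{-\infty}^{\eta} \bigl| d(a^2 H) \bigr| \geq H \; .
\label{TVbound}
\end{equation}
In particular,
\begin{equation}
|T(\eta,\tau)| \leq r_{\tau} + \frac{\min(\cH_{\tau}, a\hH)}{k} \; .
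\label{Tbound}
\end{equation}
If $\epsilon$ never exceeds $2$ then $\hH = H$. If it does so only during
reheating then $\hH/H$ does not increase afterwards.

\subsection{The Measure $\nu$}

Substituting (\ref{Pdef}) in (\ref{Duhamel}) gives the representation we
want,
\begin{equation}
F = \tilde{\nu}(k) - \frac{ik}{a} \quad , \quad
\tilde{\nu}(k) \equiv \int e^{iks} \nu(ds) \quad , \quad
\nu \equiv H \delta_0 + \int dh_{\tau} P_{\tau} \; . \label{nudef}
\end{equation}
The measure $\nu$ is positive, it is supported in $[0,2\Delta_{\eta_i}]$, and
its mass is $H_i$ at all times. We decompose it as
$\nu = G\delta_0 + g(s) ds$, with $g = g_1 + g_2$ and,
\begin{equation}
G = H + \frac{I}{2a} \;\; , \;\;
g_1(s) = \frac{V_{\eta - s/2}}{4a} \;\; , \;\;
g_2(s) = \int dh_{\tau} \, p_{\tau}(s) \; , \label{Gg}
\end{equation}
where $I \equiv \int a_{\tau} dh_{\tau}$. Values at $s=0$ are limits from
above. From (\ref{p1}) we have
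$p_{\tau}(0) = \frac12 a_{\tau} [H + \frac12 \int_{\tau}^{\eta} r_{\sigma}
dh_{\sigma}]$, so $g_2(0) = HI/2 + I^2/8a$. Therefore,
\begin{equation}
G^2 - \frac{2}{a} \, g(0) = H^2 - \frac{V}{2a^2} = \frac{R}{12} \; .
\label{Ricci}
\end{equation}

We also need the regularity of $g$ at the origin. For $s < 2\Delta_{\tau}$,
equation (\ref{p2}) gives,
\begin{equation}
p_{\tau}(s) - p_{\tau}(0) = \frac{a_{\tau}}{2} \int_{\tau}^{\eta} dh_{\sigma}
\Bigl[ P_{\sigma}\bigl((0,s]\bigr) - Z_{\sigma}(2\Delta_{\tau} - s) \Bigr] .
\label{pdiff}
\end{equation}
Each of the two integrals is at most the $\nu$-measure of an interval of
length $s$ which excludes $0$, and hence at most $s \|g\|_{\infty}$. Set
$\kappa \equiv aG = \cH + I/2$. These times $\tau$ then contribute at most
$\kappa s \|g\|_{\infty}$ to $|g_2(s) - g_2(0)|$. The remaining times fill an
interval of length at most $s/2$, on which $p_{\tau}(0) \leq a_{\tau} G/2$
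and $V_{\tau} \leq 4a\|g\|_{\infty}$. They obey the same bound, so
\begin{equation}
|g_2(s) - g_2(0)| \leq 2 \kappa s \, \|g\|_{\infty} \; . \label{Lip}
\end{equation}

\section{Approximating the Amplitude}

This section supplies the approximations used later. We begin with an
iteration for $P_{\tau}$ which always converges. We next show that its rate
is uniform during inflation. Last, we define the wave number $k_*$ which
governs late times.

\subsection{A Convergent Iteration}

Keep the two atoms of (\ref{Pdef}) fixed and start from the density which is
exact in de Sitter,
\begin{equation}
p^{(0)}_{\tau}(s) = \frac{1 - r_{\tau}}{2\Delta_{\tau}} \qquad
(0 < s < 2\Delta_{\tau}) \; . \label{seed}
\end{equation}
Define $p^{(m+1)}$ by inserting $P^{(m)}$ on the right of (\ref{p2}). Each
iterate is an explicit multiple integral over the expansion history.

By induction each $P^{(m)}_{\tau}$ is a symmetric probability measure.
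Symmetry is manifest, and positivity follows from the equivalent form
(\ref{p1}). For the mass, symmetry implies
$\int_0^{\infty} Z^{(m)}_{\sigma} ds = \Delta_{\sigma}$, and partial
integration gives,
\begin{equation}
d_{\tau} \equiv a_{\tau} \int_{\tau}^{\eta} dh_{\sigma} \, \Delta_{\sigma}
= \cH_{\tau} \Delta_{\tau} - (1 - r_{\tau}) \; . \label{ddef}
\end{equation}
Thus $\int p^{(m+1)}_{\tau} ds = \cH_{\tau} \Delta_{\tau} - d_{\tau}
= 1 - r_{\tau}$, as required.

The error $e^{(m)}_{\tau} \equiv p_{\tau} - p^{(m)}_{\tau}$ has zero
integral. Its tail $z^{(m)}_{\tau}(s) \equiv \int_s^{\infty} e^{(m)}_{\tau}$
therefore obeys $|z^{(m)}_{\tau}| \leq \frac12 \|e^{(m)}_{\tau}\|_1$, and it
vanishes outside $(0,2\Delta_{\tau})$. From (\ref{p2}),
\begin{align}
e^{(m+1)}_{\tau}(s) &= -\frac{a_{\tau}}{2} \int_{\tau}^{\eta} dh_{\sigma}
\Bigl[ z^{(m)}_{\sigma}(s) + z^{(m)}_{\sigma}(2\Delta_{\tau} - s) \Bigr] ,
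\label{erec} \\
\|e^{(m+1)}_{\tau}\|_1 &\leq a_{\tau} \int_{\tau}^{\eta} dh_{\sigma} \,
\Delta_{\sigma} \|e^{(m)}_{\sigma}\|_1 \; . \label{eL1}
\end{align}
Let $E_m$ be the least constant such that,
\begin{equation}
2\Delta_{\tau} \bigl| e^{(m)}_{\tau}(2\Delta_{\tau} y) \bigr| \leq
E_m \ln\Bigl[ \frac1{y(1-y)} \Bigr] , \label{Edef}
\end{equation}
for all $\eta_i \leq \tau < \eta$ and $0 < y < 1$. Since
$a_{\tau} dh_{\sigma} \leq V_{\sigma} d\sigma$, iterating (\ref{eL1}) gives
$\|e^{(m)}_{\tau}\|_1 \leq 2 W^m/m!$ with
$W \equiv \int_{\eta_i}^{\eta} V_{\sigma} \Delta_{\sigma} d\sigma$. Equation
(\ref{erec}) then implies, for every history and every time,
\begin{equation}
E_{m+1} \lesssim a H_i \Delta_{\eta_i} \frac{W^m}{m!} \longrightarrow 0 \; .
\label{Egeneral}
\end{equation}

\subsection{Uniform Bounds During Inflation}

Suppose that $\epsilon \leq \epsilon_* \leq \frac14$ up to the time of
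observation, and set $q \equiv \epsilon_*/(1 - \epsilon_*) \leq \frac13$.
Integrating $d\sigma = dn/\cH_{\sigma}$ with
$d\ln\cH/dn \geq 1 - \epsilon_*$ gives,
\begin{equation}
\cH_{\tau} \Delta_{\tau} \leq (1+q)(1 - r_{\tau}) \qquad \Longrightarrow
\qquad d_{\tau} \leq q \; . \label{sr1}
\end{equation}
Now $dh_{\sigma} \leq \epsilon_* H_{\tau} \cH_{\sigma} d\sigma$ and
$r_{\tau} \cH_{\sigma} \leq r_{\tau} \cH \leq \cH_{\tau}$. With (\ref{sr1})
these imply,
\begin{equation}
dh_{\sigma} \leq q H_{\tau} \frac{d\sigma}{\Delta_{\sigma}} \qquad , \qquad
r_{\tau} \, dh_{\sigma} \leq q H_{\tau} \frac{d\sigma}{\Delta_{\tau}} \; .
\label{sr2}
\end{equation}

Both $p_{\tau}$ and $p^{(0)}_{\tau}$ lie below $\cH_{\tau}/2$, and each falls
short of it by total mass $d_{\tau}$. Hence
$\|e^{(0)}_{\tau}\|_1 \leq 2q$. By (\ref{eL1}) and (\ref{sr1}) the iteration
contracts by a factor $q$, no matter how long inflation lasts,
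\begin{equation}
\|e^{(m)}_{\tau}\|_1 \leq 2 q^{m+1} \; . \label{contract}
\end{equation}
For $s = 2\Delta_{\tau} y$, the first term of (\ref{erec}) involves only
times with $\Delta_{\sigma} > y\Delta_{\tau}$. By (\ref{sr2}) their
$dh$-measure is at most $q H_{\tau} \ln(1/y)$. The second term is the same
with $y \to 1-y$. Using $|z^{(m)}_{\sigma}| \leq q^{m+1}$ we get,
\begin{equation}
E_m \lesssim q^{m+1} \; . \label{Eslow}
\end{equation}
The case $m=0$ follows from the same argument applied to (\ref{p2}), with
$Z_{\sigma} \leq 1$, together with
$\cH_{\tau}/2 - p^{(0)}_{\tau} = d_{\tau}/2\Delta_{\tau}$.

Let $\nu^{(m)}$ be (\ref{nudef}) with $P^{(m)}$ in place of $P$. From
(\ref{contract}),
\begin{equation}
|\tilde{\nu} - \tilde{\nu}^{(m)}| \leq 2 q^{m+1} (H_i - H) \; .
\label{specerr}
\end{equation}
We shall also use a local estimate. For $k \leq \cH$ let $\eta_k$ be the time
at which $aH = k$, and let $H_k$ be the Hubble parameter then. We have,
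\begin{equation}
\tilde{\nu}(k) - H_k = \int_{\tau > \eta_k} dh_{\tau}
\bigl[ e^{ik\Delta_{\tau}} T - 1 \bigr]
+ \int_{\tau < \eta_k} dh_{\tau} \, e^{ik\Delta_{\tau}} T \; .
\end{equation}
The first integrand is at most $k\Delta_{\tau} \lesssim k/\cH_{\tau}$,
because $P_{\tau}$ has mean $\Delta_{\tau}$. The second is at most
$2\cH_{\tau}/k$, by (\ref{Tbound}) and $r_{\tau} \leq \cH_{\tau}/\cH$. Use
$dh \leq \epsilon_* H dn$, and note that $aH$ and $aH^2$ both grow at least
as fast as $e^{n/2}$. The result is,
\begin{equation}
\tilde{\nu}(k) = H_k \bigl[ 1 + O(\epsilon_*) \bigr] \qquad (k \leq \cH) \; .
\label{local}
\end{equation}

\subsection{The Re-Entry Scale}

Fix a time $t_1 \geq t_i$ during inflation, and let $t > t_1$ be arbitrary.
Write $\Delta \equiv \eta - \eta_1$ and $r \equiv a_1/a$. We rescale
$p_{\eta_1}$ to an even probability density on $[-1,1]$,
\begin{equation}
\rho(x) \equiv \frac{\Delta \, p_{\eta_1}(\Delta + \Delta x)}{1 - r}
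\qquad , \qquad
1 \leq \TV(\rho) \leq \lambda \equiv \frac{a \hH \Delta}{1 - r} \; .
\end{equation}
When $\hH \simeq H$, the number $\lambda$ is essentially the post-inflationary
particle horizon in Hubble units. It is about $1$ for radiation, $2$ for
matter and $3$ today. We define $k_*$ by,
\begin{equation}
\ln( e^{\gamma} k_* \Delta ) \equiv
-\iint dx \, dy \, \rho(x) \rho(y) \ln|x - y| \; . \label{kstar}
\end{equation}

One can compute $k_*$ without knowing $\rho$. Write
$T(\eta,\eta_1) = \sum_j (-k^2)^j \mu_j/(2j)!$. The mode equation gives
$\mu_0 = 1$ and,
\begin{equation}
\mu_j(\eta) = 2j(2j-1) \int_{\eta_1}^{\eta} \frac{d\sigma}{a_{\sigma}^2}
\int_{\eta_1}^{\sigma} d\tau \, a_{\tau}^2 \, \mu_{j-1}(\tau) \; .
\label{moments}
\end{equation}
By (\ref{Pdef}) the moments of $\rho$ are
$\langle x^{2j} \rangle = (\mu_j \Delta^{-2j} - r)/(1-r)$. They determine the
Chebyshev coefficients $c_j \equiv \langle \cos(2j \arccos x) \rangle$, of
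which the first two are,
\begin{equation}
c_1 = 2\langle x^2 \rangle - 1 \qquad , \qquad
c_2 = 8\langle x^4 \rangle - 8\langle x^2 \rangle + 1 \; .
\end{equation}

Now insert in (\ref{kstar}) the classical expansion,
\begin{equation}
-\ln|\cos\alpha - \cos\beta| = \ln 2
+ \sum_{l=1}^{\infty} \frac2{l} \cos l\alpha \, \cos l\beta \; .
\end{equation}
It converges in $L^2$ and $\rho$ is bounded, so we may integrate term by
term. The odd terms vanish. The Chebyshev polynomial of degree $l \geq 2$ has
the primitive $\frac{\cos(l+1)\alpha}{2(l+1)} - \frac{\cos(l-1)\alpha}{2(l-1)}$,
which is bounded by $l/(l^2-1)$. Partial integration then gives,
\begin{equation}
\frac{c_j^2}{j} \leq \frac{4j\lambda^2}{(4j^2-1)^2} = \frac{\lambda^2}{2}
\Bigl[ \frac1{(2j-1)^2} - \frac1{(2j+1)^2} \Bigr] .
\end{equation}
This telescopes, so for every $M \geq 0$,
\begin{equation}
\boxed{\; k_* = \frac{2 e^{-\gamma}}{\Delta}
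\exp\Biggl[ \sum_{j=1}^{M} \frac{c_j^2}{j} + \delta_M \Biggr] \quad , \quad
0 \leq \delta_M \leq \frac{\lambda^2}{2(2M+1)^2} \; . \;} \label{series}
\end{equation}

\section{Results for $A(t)$}

Here we insert the representation (\ref{nudef}) in the mode sum (\ref{Afin}).
The exact result comes first. It is followed by the approximations of all
orders for inflation, by the simplest of them, and by the late time form.

\subsection{The Exact Result}

Let $s_0 \equiv e^{-\gamma}/\cH$. Define $\ell(s) \equiv \ln(|s|/s_0)$ for
$s \neq 0$, and $\ell(0) \equiv 0$. We use the notation,
\begin{align}
\langle \mu , \mu' \rangle &\equiv \iint \ell(s - s') \, \mu(ds) \, \mu'(ds')
\; , \\
\Pf[f] &\equiv \int_0^{\infty} \frac{ds}{s}
\Bigl[ f(s) - f(0) \Theta(s_0 - s) \Bigr] \; , \\
J &\equiv \int_0^{k_0} \frac{dk}{k} \Bigl[ H_i^2 - |F|^2 \Bigr] \; .
\end{align}
The integral $\Pf[g]$ converges absolutely by (\ref{Lip}). The term $J$
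corrects for the omitted modes, and it vanishes like $k_0^2$. With it we can
write,
\begin{equation}
\int_{k_0}^{\Lambda} \frac{dk}{k} |F|^2 = H_i^2 \ln\Bigl( \frac{\cH}{k_0} \Bigr)
+ J + \int_0^{\Lambda} \frac{dk}{k} \Bigl[ |F|^2 - H_i^2 \Theta(\cH - k) \Bigr] .
\end{equation}

There are three terms in
$|F|^2 = k^2/a^2 + |\tilde{\nu}|^2 - (2k/a) \, {\rm Im} \, \tilde{\nu}$. The
first cancels the $\Lambda^2$ in (\ref{Afin}). For the second we use,
\begin{equation}
\int_0^{\Lambda} \frac{dk}{k} \Bigl[ \cos ks - \Theta(\cH - k) \Bigr] =
\begin{cases}
{\rm Ci}(\Lambda|s|) - \ell(s) & s \neq 0 \; , \\
\ln(\Lambda/\cH) & s = 0 \; .
\end{cases} \label{Ci}
\end{equation}
Because $g$ is bounded, the ${\rm Ci}$ term drops out by dominated
convergence. Thus $|\tilde{\nu}|^2 - H_i^2 \Theta$ contributes
$G^2 \ln(\Lambda/\cH) - \langle \nu , \nu \rangle + o(1)$. By the
Riemann-Lebesgue lemma the third term contributes,
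\begin{equation}
-\frac2{a} \int_0^{\infty} ds \, g(s) \frac{1 - \cos\Lambda s}{s} =
-\frac2{a} \Bigl\{ g(0) \ln\Bigl( \frac{\Lambda}{\cH} \Bigr) + \Pf[g] \Bigr\}
+ o(1) \; . \label{cross}
\end{equation}
Identity (\ref{Ricci}) makes the logarithms of $\Lambda$ cancel. We conclude
that, at all times,
\begin{equation}
\boxed{\; 4\pi^2 A_{\rm fin} = H_i^2 \ln\Bigl( \frac{aH}{k_0} \Bigr)
- \langle \nu , \nu \rangle - \frac2{a} \Pf[g] + J \; . \;} \label{exact}
\end{equation}

\subsection{During Primordial Inflation}

Let $A^{(m)}_{\rm fin}$ be (\ref{exact}) evaluated with $\nu^{(m)}$. The
difference $\nu - \nu^{(m)}$ has no atom, and its density is
$\int dh_{\tau} e^{(m)}_{\tau}$. We bound its effect on the last three terms
of (\ref{exact}), at first without assuming slow roll.

For the quadratic term we claim that, uniformly in $s' \geq 0$,
\begin{equation}
\int ds \, e^{(m)}_{\tau}(s) \, \ell(s - s') \lesssim E_m \; . \label{pot}
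\end{equation}
Since $e^{(m)}_{\tau}$ has zero integral we may shift $\ell$ by a constant.
For $s' \leq 4\Delta_{\tau}$ replace it by $\ln(|s-s'|/2\Delta_{\tau})$, and
use (\ref{Edef}) with the Cauchy-Schwarz inequality. For larger $s'$ replace
it by $\ln(1 - s/s')$, whose modulus is at most $\ln 2$. This proves
(\ref{pot}). The mass of $\nu + \nu^{(m)}$ is $2H_i$, so the error in
$\langle \nu , \nu \rangle$ is $O(E_m H_i (H_i - H))$.

For $J$ we have
$|F - F^{(m)}| \lesssim k \Delta_{\eta_i} E_m (H_i - H)$, again because
$e^{(m)}_{\tau}$ has zero integral. Also $|F| + |F^{(m)}| \leq 4H_i$ for
$k \leq k_0$. The error in $J$ is therefore
$O(k_0 \Delta_{\eta_i} E_m H_i (H_i - H))$.

For $\Pf[g]$ take $m \geq 1$. Then $e^{(m)}_{\tau}(0) = 0$ by (\ref{erec}),
so the subtraction plays no role. Relation (\ref{Edef}) implies,
\begin{equation}
z^{(m-1)}_{\sigma}(2\Delta_{\sigma} y) \lesssim
E_{m-1} \sqrt{\min(y,1-y)} \; .
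\end{equation}
In the first term of (\ref{erec}) we have $ds/s = dy/y$. In the second,
$s = 2(\sigma - \tau) + 2\Delta_{\sigma}(1-y)$, so
$|ds|/s \leq |dy|/(1-y)$. Both integrals converge, and
\begin{equation}
\frac1{a} \int_0^{\infty} \frac{ds}{s} \, |e^{(m)}_{\tau}(s)| \lesssim
r_{\tau} (H_{\tau} - H) E_{m-1} \; .
\end{equation}

Adding the three errors gives,
\begin{equation}
A_{\rm fin} - A^{(m)}_{\rm fin} \lesssim (H_i - H) \Bigl[
(1 + k_0 \Delta_{\eta_i}) H_i E_m
+ E_{m-1} \max_{\tau} r_{\tau} (H_{\tau} - H) \Bigr] .
\end{equation}
By (\ref{Egeneral}), $A^{(m)}_{\rm fin} \to A_{\rm fin}$ for every history
and every time, reheating included. If
$\epsilon \leq \epsilon_* \leq \frac14$ up to time $t$, then
$k_0 \Delta_{\eta_i} \leq 1+q$ by (\ref{sr1}), and
$r_{\tau}(H_{\tau} - H) \leq qH_i$ by (\ref{sr2}). With (\ref{Eslow}) we
obtain, for all $m \geq 1$,
\begin{equation}
\boxed{\; \bigl| A_{\rm fin} - A^{(m)}_{\rm fin} \bigr| \leq
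K q^{m+1} H_i (H_i - H) \leq 2K q^{m+2} \int_{t_i}^{t} dt' H^3(t') \; . \;}
\label{during}
\end{equation}
The pure number $K$ is independent of $m$, of $t$ and of the geometry. The
second inequality follows from
$H_i (H_i - H) \leq H_i^2 - H^2 \leq 2\epsilon_* \int H^3 dt'$. Recall that
$\int H^3 dt'/4\pi^2$ is the usual leading term of $A$.

\subsection{A Single Integral}

Under the same slow roll hypothesis, (\ref{exact}) collapses to one time
integration if we tolerate the error (\ref{during}) with $m=0$. For fixed
$\tau$ define,
\begin{equation}
\ell_{\tau} \equiv \ell(2\Delta_{\tau}) \qquad , \qquad
\omega_{\sigma} \equiv 1 + \ln\Bigl( \frac{\Delta_{\tau}}{\Delta_{\sigma}} \Bigr)
+ \ln\Bigl( \frac{\Delta_{\tau}}{\sigma - \tau} \Bigr) .
\end{equation}
We shall use the bound,
\begin{equation}
r_{\tau} \int_{\tau}^{\eta} dh_{\sigma}
\bigl( \omega_{\sigma} + |\ell_{\tau}| \bigr) \lesssim q H_i \; . \label{aux}
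\end{equation}
For $\omega_{\sigma}$ it follows from (\ref{sr2}), because the average of
$\omega_{\sigma}$ over $[\tau,\eta]$ is $3$. For $\ell_{\tau}$ put
$r_{\tau} = e^{-N}$, and note that
$N \leq \cH \Delta_{\tau} \leq N e^N$ and
$H_{\tau} - H \leq \epsilon_* N H_i$.

Consider first $\Pf[g_2] = \int dh_{\tau} \Pf[p_{\tau}]$, where
\begin{equation}
\Pf[p_{\tau}] = p_{\tau}(0) \ell_{\tau}
+ \int_0^{2\Delta_{\tau}} \frac{ds}{s} \bigl[ p_{\tau}(s) - p_{\tau}(0) \bigr] .
\end{equation}
In (\ref{pdiff}) we have $P_{\sigma}((0,s]) \lesssim \min(1,s/\Delta_{\sigma})$,
while $Z_{\sigma}(2\Delta_{\tau} - s) = 0$ for $s \leq 2(\sigma - \tau)$. The
integral is thus $O(a_{\tau} \int_{\tau}^{\eta} \omega_{\sigma} dh_{\sigma})$.
By (\ref{pbound}), $p_{\tau}(0)$ differs from $\cH_{\tau}/2$ by at most
$a_{\tau}(H_{\tau} - H)/2$. Hence (\ref{aux}) gives,
\begin{equation}
\frac2{a} \Pf[p_{\tau}] = r_{\tau} H_{\tau} \ell_{\tau} + O(qH_i) \; .
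\label{s1}
\end{equation}

Next, time-order the quadratic term,
\begin{equation}
\langle \nu , \nu \rangle = 2 \int dh_{\tau} \Bigl\{
H_{\tau} \langle P_{\tau} , \delta_0 \rangle + \int_{\tau}^{\eta} dh_{\sigma}
\langle P_{\tau} , P_{\sigma} - \delta_0 \rangle \Bigr\} . \label{s2}
\end{equation}
The density of $P_{\tau}$ is $O(1/\Delta_{\tau})$, so its contribution to
$\langle P_{\tau} , P_{\sigma} - \delta_0 \rangle$ is bounded by a multiple of,
\begin{equation}
\sup_{0 \leq s' \leq 2\Delta_{\sigma}} \frac1{\Delta_{\tau}}
\int_0^{2\Delta_{\tau}} ds \, \Bigl| \ln\bigl| 1 - \tfrac{s'}{s} \bigr| \Bigr|
\lesssim \sqrt{\Delta_{\sigma}/\Delta_{\tau}} \; .
\end{equation}
The atom at $2\Delta_{\tau}$ contributes at most $r_{\tau} \omega_{\sigma}$.
The atom at $0$ contributes $O(r_{\tau}[1 + |\ell_{\sigma}|])$, and
$1 + |\ell_{\sigma}| \leq \omega_{\sigma} + |\ell_{\tau}|$. By (\ref{sr2})
and (\ref{aux}) the inner integral of (\ref{s2}) is therefore $O(qH_i)$.
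Finally, (\ref{pot}) with $m=0$ lets us use the density (\ref{seed}) to find,
\begin{equation}
\langle P_{\tau} , \delta_0 \rangle =
\bigl( 1 - \tfrac12 r_{\tau} \bigr) \ell_{\tau} - (1 - r_{\tau}) + O(q) \; .
\label{s3}
\end{equation}

Substitute (\ref{s1}), (\ref{s2}) and (\ref{s3}) in (\ref{exact}), and use
$H_i^2 = H^2 + 2\int H_{\tau} dh_{\tau}$. The result is,
\begin{align}
4\pi^2 A_{\rm fin} &= H^2 \ln\Bigl( \frac{aH}{k_0} \Bigr)
+ 2 \int_{t_i}^{t} dt' \, \epsilon(t') H^3(t') \Bigl\{ 1 - \frac{a(t')}{a(t)}
- \ln\bigl[ 2 e^{\gamma} k_0 (\eta - \eta') \bigr] \Bigr\} \nonumber \\
& \qquad - \frac1{2a^2} \Pf\bigl[ V_{\eta - s/2} \bigr] + J
+ O\bigl( q H_i (H_i - H) \bigr) \; . \label{single}
\end{align}
Here $J$ may be evaluated with $\nu^{(0)}$ at no further cost. It is
$O(H_i^2 k_0^2/k_i^2)$, so it can be dropped when $k_0 \ll k_i$.

In de Sitter (\ref{single}) is exact, with right hand side
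$H^2 \ln(aH/k_0) - k_0^2/2a^2$. The formula of \cite{KUW} has $-H^2/2$ in
place of the decaying term. That formula also responds instantaneously to a
feature in $\epsilon(t)$. Expression (\ref{single}) shows that the true
response continues afterwards, already at first order in $\epsilon$.

\subsection{After Primordial Inflation}

Now require $\epsilon \leq \epsilon_* \leq \frac14$ only up to the time $t_1$
of section 3.3, which we are free to choose. Let $k_1 \equiv a_1 H_1$, and
let $\nu_1$ be the measure at $t_1$. The primordial spectrum of $\Phi$ is
$\cP/4\pi^2$, where $\cP(k) \equiv |\tilde{\nu}_1(k)|^2$. It is known to any
order from (\ref{specerr}). At a later time $t$ define,
\begin{equation}
\theta \equiv \frac{a\hH}{k_1} \quad , \quad
\bar{k} \equiv k_1 \sqrt{\theta} \quad , \quad
L \equiv 1 + \ln\Bigl( \frac{\kappa}{\cH} \Bigr) \quad , \quad
b \equiv \sup_{t' \leq t} \Bigl( \epsilon + \Bigl| \frac{d\epsilon}{dn} \Bigr|
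\Bigr) .
\end{equation}
During radiation and matter domination $\theta$ falls like a power of $a$,
while $L$ grows logarithmically. In this subsection implied constants may
depend on upper bounds for $\lambda$ and $b$, and on nothing else. We assume,
\begin{equation}
\theta \leq \tfrac12 \qquad , \qquad k_0 \leq k_* \leq \bar{k} \; .
\label{hyp}
\end{equation}

Some preliminary bounds are needed. Since
$a_{\tau}^2 H_{\tau} \leq a^2 \hH$ we have $r \leq \theta$. The definition of
$\theta$ gives $\hH \leq \theta H_i$ and $\cH \leq \theta k_1$. From
(\ref{series}) with $M=0$ we get $1 \leq k_* \Delta \lesssim 1$, and hence
$k_* \lesssim \theta k_1$. The last condition of (\ref{hyp}) is thus
automatic for small $\theta$. Integrating
$\partial_{\eta} \cH = \cH^2 - V$ gives $\cH_{\tau} \leq 2\kappa$ and
$\int_{-\infty}^{\eta} \cH_{\tau}^2 d\tau \leq 2\kappa$. In particular
$\cH \leq \bar{k} \leq k_1 \leq 2\kappa$, and $\ln(1/\theta) \lesssim L$.

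\paragraph{Wave numbers above $\bar{k}$.}
We have $\cH_{\tau}^2 \leq a^2 \hH H_i$ and
$\partial_{\tau} V \lesssim \cH_{\tau}^3$. Together with (\ref{TVbound}) and
(\ref{Lip}) these give,
\begin{equation}
\|g\|_{\infty} \lesssim a \hH H_i \qquad , \qquad
g(s) - g(0) \lesssim a \hH H_i \min(1,\kappa s) \; .
\end{equation}
The part of $\Pf[g]$ from $s > s_0$ is at most $H_i/s_0$. Using (\ref{Ricci})
for $G$, we infer,
\begin{equation}
\frac1{a} \Pf[g] \lesssim \theta L H_i^2 \qquad , \qquad
G^2 \lesssim \theta H_i^2 \; . \label{small}
\end{equation}
The function $g_1$ has mass at most $G$, and
$\TV(g_1) \lesssim \kappa^2/a = \kappa G$. By (\ref{TVbound}),
$\TV(g_2) \leq \theta k_1 H_i$. Therefore,
\begin{equation}
\tilde{\nu}(k) - G \lesssim G \min\Bigl( 1 , \frac{\kappa}{k} \Bigr)
+ \frac{\theta k_1 H_i}{k} \; . \label{decay}
\end{equation}
Relations (\ref{Afin}), (\ref{Ricci}) and (\ref{cross}) imply,
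\begin{align}
4\pi^2 A_{\rm fin} &= \int_{k_0}^{\bar{k}} \frac{dk}{k} |\tilde{\nu}|^2
+ \int_{\bar{k}}^{\infty} \frac{dk}{k} \Bigl[ |\tilde{\nu}|^2 - G^2 \Bigr]
- G^2 \ln\Bigl( \frac{\bar{k}}{\cH} \Bigr) \nonumber \\
& \qquad - \frac2{a} \Pf[g]
+ \frac2{a} \int_0^{k_0} dk \, {\rm Im} \, \tilde{\nu} - \frac{k_0^2}{2a^2} \; .
\end{align}
By (\ref{small}), (\ref{decay}) and $k_0/a \lesssim \theta H_i$, every term
but the first is $O(\theta L H_i^2)$.

\paragraph{Wave numbers below $\bar{k}$.}
The mode equation gives
$\partial_{\eta} T = -k^2 a^{-2} \int_{\tau}^{\eta} a_{\sigma}^2 T d\sigma$.
Because $H$ never increases, $|\partial_{\eta} T| \leq k^2/\cH$.
Differentiating (\ref{Duhamel}) then shows that
$|\partial_{\eta}(e^{-ik\eta} F)| \leq H_i k^2/k_1$ at $t_1$. Subtract from
$e^{-ik\eta} F$ its value at $t_1$ times $T \equiv T(\eta,\eta_1)$. The
difference is a solution whose energy cannot grow, so its modulus stays below
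$H_i k/k_1$. Both $k/a$ and $k/a_1$ obey the same bound, which leaves,
\begin{equation}
\bigl| \tilde{\nu} - e^{ik\Delta} \tilde{\nu}_1 T \bigr| \leq
\frac{3 H_i k}{k_1} \; .
\end{equation}
By (\ref{Tbound}), $|T| \leq \min(1, 2\theta k_1/k)$ for $k \leq k_1$.
Replacing $|\tilde{\nu}|^2$ by $\cP T^2$ thus changes the integral up to
$\bar{k}$ by $O(\theta L H_i^2)$.

Let $\tilde{\rho} \equiv \int \rho(x) \cos(k\Delta x) dx$. Then
$|T - \tilde{\rho}| \leq r \min(2, k^2\Delta^2)$, and
$\bar{k}\Delta \leq \lambda/\sqrt{\theta}$. Replacing $T$ by $\tilde{\rho}$
costs the same amount, so
\begin{equation}
4\pi^2 A_{\rm fin} = \int_{k_0}^{\bar{k}} \frac{dk}{k} \, \cP \tilde{\rho}^2
+ O(\theta L H_i^2) \; .
\end{equation}

\paragraph{The remaining integral.}
Set $\chi(k) \equiv \tilde{\rho}^2 - \Theta(k_* - k)$. It obeys,
\begin{equation}
\int_0^{\infty} \frac{dk}{k} \, \chi = 0 \qquad , \qquad
\chi \lesssim \min\Bigl( \frac{k^2}{k_*^2} , \frac{k_*^2}{k^2} \Bigr) .
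\label{chi}
\end{equation}
The equality follows from (\ref{kstar}) and from (\ref{Ci}) with $k_*$ in
place of $\cH$. The bound follows from
$1 - \tilde{\rho}^2 \leq k^2\Delta^2$ and
$|\tilde{\rho}| \leq \lambda/k\Delta$.

Let $H_*$ be the Hubble parameter at first horizon crossing for $k_*$. Since
$|d\ln H_k/d\ln k| \leq q \leq \frac13$, estimate (\ref{local}) gives,
\begin{equation}
\cP(k) - H_*^2 \lesssim \epsilon_* H_*^2
\max\Bigl( \frac{k}{k_*} , \frac{k_*}{k} \Bigr) \qquad (k \leq k_1) \; .
\label{tilt}
\end{equation}
We may therefore replace $\cP$ by $H_*^2$ in
$\int_{k_0}^{\bar{k}} \cP \chi \, dk/k$, with error $O(\epsilon_* H_*^2)$. By
(\ref{chi}) what remains is $O(H_*^2 [k_0^2/k_*^2 + \theta])$. Under the
conditions (\ref{hyp}) we have proved,
\begin{equation}
\boxed{\; \Biggl| A_{\rm fin} - \int_{k_0}^{k_*} \frac{dk}{k}
\frac{\cP(k)}{4\pi^2} \Biggr| \leq
K_1 \Bigl( \epsilon_* + \frac{k_0^2}{k_*^2} \Bigr) H_*^2
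+ K_2 \, \theta L H_i^2 \; . \;} \label{after}
\end{equation}
The constant $K_1$ depends only on a bound for $\lambda$, and $K_2$ only on
bounds for $\lambda$ and $b$. Second horizon crossing was never invoked, so
(\ref{after}) covers the present acceleration.

As an illustration, go deep into an epoch of constant $1 < \epsilon \leq 2$.
By (\ref{moments}) the moments of $\rho$ tend to constants, and by
(\ref{series}) so does $k_*/aH$. The limiting density is $\frac12$ for
radiation and $\frac34(1-x^2)$ for matter. The leading terms of \cite{KUW}
amount to taking $\ln(k_*/aH) = (\epsilon - 1)/4$. The values of
$\ln(k_*/aH)$ compare as follows.
\begin{center}
\begin{tabular}{lcccc}
\hline
 & Exact & $M=1$ & $M=2$ & Ref.~\cite{KUW} \\ \hline
Radiation & $\frac32 - \gamma - \ln 2 \simeq 0.2296$ & $0.2270$ & $0.2293$
& $0.25$ \\
Matter & $\frac74 - \gamma - \ln 4 \simeq -0.2135$ & $-0.2172$ & $-0.2135$
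& $0.125$ \\ \hline
\end{tabular}
\end{center}
The earlier formula thus has an error of order $H_*^2$ which survives as
$\epsilon_* \to 0$. The corresponding error in (\ref{after}) is of order
$\epsilon_* H_*^2$.

\section{The Correlators $B_{\mu}(t)$ and $C_{\mu\nu}(t)$}

This section passes from $A(t)$ to the other two correlators. We give their
exact forms, and then extract their late time behavior.

\subsection{Exact Relations}

Write $C_{00} = C_0$ and $C_{ij} = g_{ij} \overline{C}$. Following
\cite{KUW}, define $C_A \equiv -C_0 + (D-1)\overline{C}$ and
$C_B \equiv C_0 + \overline{C}$. Symmetry, the field equation \cite{DP} and
stress-energy conservation \cite{KUW} give,
\begin{gather}
B_{\mu} = \tfrac12 \dot{A} \, \delta^0_{~\mu} \qquad , \qquad
C_A = -\tfrac12 \bigl[ \ddot{A} + (D-1) H \dot{A} \bigr] \; , \label{BC} \\
a^D C_B(t) = a_i^D C_B(t_i)
- \frac{D-2}{2(D-1)} \int_{t_i}^{t} dt' \, a^D \dot{C}_A \; .
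\end{gather}
Without the infrared cutoff, $C_{\mu\nu}$ is proportional to $g_{\mu\nu}$ in
de Sitter, and $C_B$ vanishes. Subtracting the modes with $k < k_0$ fixes the
initial value, whose $D=4$ limit is,
\begin{equation}
C_B(t_i) = -\frac{k_0^4}{12\pi^2 a_i^4} - \frac{H_i^2 k_0^2}{24\pi^2 a_i^2} \; .
\end{equation}
Together with (\ref{exact}) these relations determine all of (\ref{three})
exactly.

\subsection{Late Times}

Average $\dot{A}_{\rm fin}/H$ and $C_{A \, {\rm fin}}/H^2$ over $n$ with a
fixed smooth weight of compact support. Partial integration moves all
derivatives off $A_{\rm fin}$, so the averages inherit the error bound
(\ref{after}). In this sense (\ref{after}) and (\ref{tilt}) give,
\begin{equation}
\dot{A}_{\rm fin} \simeq \frac{H_*^2}{4\pi^2} \frac{d \ln k_*}{dt} \; .
\end{equation}
Deep in an epoch of constant $1 < \epsilon \leq 2$ we have $k_* \propto aH$,
and hence,
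\begin{equation}
\dot{A}_{\rm fin} \simeq -\frac{(\epsilon - 1) H H_*^2}{4\pi^2} \qquad , \qquad
C_{A \, {\rm fin}} \simeq
\frac{(\epsilon - 1)(3 - \epsilon) H^2 H_*^2}{8\pi^2} \; . \label{late}
\end{equation}

The dominant term given for $\dot{A}_{\rm fin}$ in \cite{KUW}, and quoted in
\cite{WY}, is
$-\frac{H}{4\pi^2 a^2} \int dt' (\epsilon - 1) H a^2 H_*^2$ at leading slow
roll order. It evaluates to half of (\ref{late}). An independent computation
supports the larger value. For matter, (\ref{late}) gives
$-T^{\mu}_{~\mu} = C_A \simeq 3 H^2 H_*^2/32\pi^2$. A pressureless fluid with
this trace carries a fraction $G_N H_*^2/4\pi$ of the background density,
where $G_N$ is Newton's constant. This is the fraction found in \cite{GPP} by
sudden matching.

\section{Conclusions}

The null energy condition reduces the scalar mode function to a positive
measure whose mass is the initial Hubble parameter. The coincident propagator
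is the exact functional (\ref{exact}) of that measure. During inflation it can
be computed to any order with the uniform error (\ref{during}), and the single
integral (\ref{single}) already has relative error of order $\epsilon_*^2$. At
late times, up to the error in (\ref{after}), the whole post-inflationary
history enters through one number $k_*(t)$. The first term of (\ref{series})
needs only one double integral of the scale factor, and it gives $k_*$ to
better than half a percent for both radiation and matter.

These results confirm the conclusion of \cite{KUW} that the inflationary scale
persists in the correlators at late times. They double the late time values of
$B_{\mu}$ and of the trace $C_A$, which is the source in the resummed sigma
model equation of \cite{WY}.

Some limitations remain. We have not evaluated the constants $K$, $K_1$ and
$K_2$. Around reheating the iteration converges, but we have no uniform rate
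for it. Our late time error bounds for $B_{\mu}$ and $C_A$ hold for time
averages, and we give none for $C_B$. Finally, the problem posed in \cite{KUW}
of finding a simple invariant form for $A$ on inhomogeneous metrics is still
open.

\end{document}
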